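# Transcendence of frame dragging and bending of light, and the algebraic photon orbits, in Kerr and Kerr–(anti) de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frame dragging $\Delta\phi$ of a spherical photon orbit is known exactly in terms of hypergeometric functions. We determine the arithmetic nature of these exact values, and we find all spherical photon orbits that are algebraic curves. A rotating black hole with $\Lambda\le0$ has exactly one exceptional radius, and one with $\Lambda>0$ has finitely many. At every other radius the orbit is not elementary. If moreover the parameters are algebraic, then $1$, $\pi$ and $\Delta\phi$ are linearly independent over the algebraic numbers, so the orbit does not close. Kerr black holes that carry an algebraic spherical photon orbit are in bijection with the rational numbers in an interval. Such an orbit closing after exactly $n$ oscillations exists if and only if $n\ge4$, and we construct the cases $n=4,5$. Kerr–de Sitter black holes carry none. For $\Lambda\ge0$ we also prove the transcendence of the equatorial bending angle and of the periastron advance.

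## 1 Introduction

### 1.1 Motivation

Light can circle a rotating black hole at constant radius, oscillating in latitude while its nodes are dragged around the axis. These spherical orbits outline the shadow of the hole, and they exhibit the Lense–Thirring effect in the strong field.

With $G=c=1$ and $\lambda=\Lambda/3$, the Kerr–(anti) de Sitter metric is

$$
ds^2=\frac{\Delta}{\Xi^2\rho^2}(dt-a\sin^2\theta\,d\phi)^2-\frac{\rho^2}{\Delta}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2,
$$

where

$$
\Delta=(1-\lambda r^2)(r^2+a^2)-2Mr,\quad \Delta_\theta=1+\lambda a^2\cos^2\theta,\quad \Xi=1+\lambda a^2,\quad \rho^2=r^2+a^2\cos^2\theta .
$$

We assume that $M,a,\Xi>0$ and that the hole is subextremal. Its exterior is the interval $r_+<r<r_c$ on which $\Delta>0$. The endpoints are simple zeros of $\Delta$, except that $r_c=\infty$ when $\Lambda\le0$.

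Let $\Delta\phi$ be the azimuth gained in one complete oscillation in latitude. Teo [2] computed it for Kerr. Kraniotis [1] expressed it, with and without $\Lambda$, through the functions of Gauss, Appell and Lauricella. He did the same for the bending of light and the periastron advance in Kerr. Solutions for general geodesics have since been given by Hackmann et al. [3] and, for Kerr light rays, by Gralla and Lupsasca [4]. Closed spherical orbits have been located numerically [2, 5, 6], and some special radii are known in radicals [7].

These formulas leave two questions open. When do they reduce to elementary functions? At which exactly specified parameters does an orbit close? We call an orbit *closed* if $\Delta\phi\in2\pi\mathbb Q$. We call it *algebraic* if it traces an algebraic curve on the sphere, that is, if $e^{i\phi}$ is an algebraic function of $\cos\theta$. Our results, which to our knowledge are new, are the following.

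(a) Away from one radius ($\Lambda\le0$) or finitely many radii ($\Lambda>0$), the orbit is not elementary, and $\Delta\phi$ and $\Delta\phi/\pi$ are transcendental at algebraic parameters (Theorem 1).

(b) The algebraic orbits are classified for every $\Lambda$ (Theorem 2). In Kerr they form an infinite family of new exact solutions (Theorem 3).

(c) For $\Lambda\ge0$, the transcendence statement holds for equatorial bending and periastron precession with no exceptional values (Theorem 4).

Two ingredients are borrowed. The first is Wüstholz's analytic subgroup theorem [8, 9]. He applied it to closed geodesics and curvature lines on ellipsoids [10], and its link with elementary differentials is developed by Masser [11]. The second is the construction of elementary integrals from torsion points, which goes back to Abel and was used in mechanics by Greenhill [12]. The new ingredient is a pair of monotonicity properties of the complex periods of the azimuth, which control all the exceptions that transcendence theory allows.

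Section 2 collects the geodesic equations and the arithmetic tool. Section 3 introduces the periods. Sections 4–6 treat spherical photon orbits, and section 7 treats non-spherical orbits. Two formal calculations are placed in the appendices.

## 2 Geodesic equations and Abelian integrals

Let $E,L,Q$ be the energy, angular momentum and Carter constant, and put $\mathcal K=Q+\Xi^2(L-aE)^2$. A null geodesic with $\mathcal K=0$ is principal and does not stay at constant radius in the exterior, so we take $\mathcal K>0$. Define

$$
X=-a^2\cos^2\theta,\qquad D(X)=(X+a^2)(1-\lambda X),\qquad Y=D-p^2,
$$

$$
p(X)=\xi+eX,\qquad e=\frac{\Xi E}{\sqrt{\mathcal K}},\qquad \xi=\frac{\Xi a(aE-L)}{\sqrt{\mathcal K}} .
$$

Then $\Delta=D(r^2)-2Mr$. Let $d\sigma$ be $\sqrt{\mathcal K}/\rho^2$ times the affine differential. The separated null geodesic equations [1, section 2] become

$$
\Big(\frac{dr}{d\sigma}\Big)^2=p(r^2)^2-\Delta,\qquad
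\Big(\frac{dX}{d\sigma}\Big)^2=-4XY(X),\qquad
\frac{d\phi}{d\sigma}=\Xi a\Big[\frac{p(r^2)}{\Delta}-\frac{p(X)}{D(X)}\Big]. \tag{1}
$$

### 2.1 Logarithmic differentials and transcendence

A differential $\eta$ on a curve $C$ is *logarithmic* if $\eta=\sum c_j\,dF_j/F_j$, with complex constants $c_j$ and rational functions $F_j$ on $C$. By Liouville's theorem [13], a differential with at most simple poles has an elementary integral if and only if it is logarithmic.

We write $\overline{\mathbb Q}$ for the algebraic numbers. The following consequence of the analytic subgroup theorem is derived in Appendix A. We claim no novelty for it (compare [9, 11]).

**Lemma 1.** *Let $C$ be a smooth projective curve and $\eta$ a differential with at most simple poles, both defined over $\overline{\mathbb Q}$. Let $\gamma$ be a path avoiding the poles, either closed or with algebraic endpoints. Suppose that $\int_\gamma\eta=\alpha+2\pi i\beta$ with $\alpha,\beta\in\overline{\mathbb Q}$.*

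*(i) Then $\alpha=0$, and $\beta$ is a rational linear combination of the residues of $\eta$.*

*(ii) If $C$ has genus one and $\gamma$ is closed and not homologous to zero in $C$, then $\eta$ is logarithmic.*

## 3 Spherical null geodesics

### 3.1 The photon shell

Put $g(X)=(D(X)-2M\sqrt X)^{1/2}$, so that $g(r^2)=\sqrt\Delta$. By (1), an orbit has constant radius $r$ exactly when the line $p$ is tangent to $g$ at $X=r^2$. The sign of $p$ is fixed by the time orientation. Thus

$$
p_0:=p(r^2)=\sqrt\Delta,\qquad e=g'(r^2),\qquad \xi=p_0-er^2 .
$$

The function $g$ is strictly concave in the exterior. Indeed, with $G=g^2$ we have $4g^3g''=2GG''-G'^2$. This is negative at $r_+^2$, and its derivative $2GG'''=-\tfrac32MX^{-5/2}G$ is negative. This is the known radial instability of spherical photon orbits (see [14] for $\Lambda>0$).

Tangency gives $Y(r^2)=2Mr$ and $Y'(r^2)=M/r$. Since $Y$ is quadratic,

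$$
Y=Mr\big[1+x-\mu(1-x)^2\big],\qquad x=\frac X{r^2},\qquad \mu=\frac{(e^2+\lambda)r^3}{M}. \tag{2}
$$

Differentiating $p^2-g^2=2M\sqrt X-Y$ twice at $X=r^2$ gives

$$
g''(r^2)=-\frac{M\nu}{4r^3p_0},\qquad \nu:=4\mu-1 . \tag{3}
$$

Hence $\mu>1/4$, and $Y$ is increasing on $X\le0$. An inclined orbit therefore exists precisely when

$$
Y(0)=a^2-\xi^2=Mr(1-\mu)>0 .
$$

By concavity, $\xi$ increases with $r$, with non-zero derivative. It tends to $-\infty$ at $r_+$. At $r_c$ it tends to $+\infty$ if $\lambda\ge0$, and to $(1-\lambda a^2)/(2\sqrt{-\lambda})>a$ if $\lambda<0$. So the inclined orbits fill an interval $r_1<r<r_2$, the *photon shell*, on which $\xi$ runs from $-a$ to $a$. The endpoints are the circular equatorial orbits. From now on a spherical orbit means an inclined one.

With $w=\sqrt{1+8\mu}\in(\sqrt3,3)$, the zeros of $Y$ are

$$
X_-=-r^2\,\frac{3-w}{w+1},\qquad X_+=r^2\,\frac{w+3}{w-1}.
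$$

Since $Y\le0$ at the zeros of $D$, we have $-a^2\le X_-<0$, and also $X_+\le1/\lambda$ when $\lambda>0$.

### 3.2 Frame dragging and the imaginary period

On the elliptic curve $C:\ v^2=-XY(X)$ we have $d\sigma=dX/2v$. The differential $\eta=d\phi$ is

$$
\eta=\Xi a\Big[\frac1{p_0}-\frac pD\Big]d\sigma,\qquad
\frac pD=\frac{p_1}{X+a^2}+\frac{p_2}{1-\lambda X}, \tag{4}
$$

where $p_1=p(-a^2)/\Xi$ and $p_2=(e+\lambda\xi)/\Xi$. At a zero of $D$ we have $v=\pm\sqrt X\,p$. The poles of $\eta$ are therefore simple, with residues

$$
\pm\frac i2\ \text{ over } X=-a^2\ \ (\text{if }p_1\ne0),\qquad
\pm\frac{a\sqrt\lambda}{2}\ \text{ over } X=\frac1\lambda\ \ (\text{if }\lambda p_2\neq0). \tag{5}
$$

When $\lambda<0$ the second pair is always present, because $1/\lambda<-a^2\le X_-$ gives $Y(1/\lambda)<0$.

Let $A$ and $B$ be thin loops around $[X_-,0]$ and $[0,X_+]$. They form a homology basis of $C$. The loop $A$ is half an oscillation in latitude, so

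$$
\Delta\phi=2\oint_A\eta .
$$

For polar orbits this omits the coordinate jumps at the axis, as in [1].

We also use the *nodal shift* $\Psi$, defined by the same integral over a loop around all of $[-a^2,0]$. It is analytic in the parameters, also at the polar orbit. The residue at $X=-a^2$ gives $\Psi=\Delta\phi-2\pi\operatorname{sgn}L$.

The loop $B$ corresponds to imaginary $\cos\theta$. For $\Lambda\le0$ it gives $\oint_B\eta=\pm i\,\Xi aJ$, where

$$
J=\int_0^{X_+}\Big[\frac1{p_0}-\frac{p}{D}\Big]\frac{dX}{\sqrt{XY}} . \tag{6}
$$

We write $\langle\cdot\rangle_A$ and $\langle\cdot\rangle_B$ for averages over $[X_-,0]$ and $[0,X_+]$ with the weight $dX/\sqrt{|XY|}$. At both ends of the shell $\mu\to1$ and $X_-\to0$. The total weight of $[0,X_+]$ then diverges like $\log\frac1{1-\mu}$, while the weight away from $X=0$ stays bounded. Thus both averages concentrate at $X=0$.

### 3.3 Variation of the periods

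By (2), the periods of $\sqrt{M/r}\,d\sigma$ depend on $\mu$ alone. Omitting a factor $i$ on $B$, they are

$$
T_A=\frac{2K(k)}{\sqrt w},\qquad T_B=\frac{2K(k')}{\sqrt w},\qquad k^2=1-k'^2=\frac12-\frac18\Big(w+\frac3w\Big).
$$

With a prime on $T$ denoting $d/d\mu$, put

$$
U_\gamma=T_\gamma+\tfrac12\nu T_\gamma'=\tfrac12\sqrt\nu\,\big(\sqrt\nu\,T_\gamma\big)',\qquad\gamma=A,B .
$$

For $w>\sqrt3$, both $k'$ and $\nu/w=(w^2-3)/2w$ have positive derivative in $w$. Hence

$$
U_B>0,\qquad T_AU_B-T_BU_A=\tfrac12\nu\,T_A^2\,(T_B/T_A)'>0 . \tag{7}
$$

Now fix $a$ and $\Lambda$. Regard $\Pi_A=\Psi/(2\Xi a)$ and, for $\Lambda\le0$, $\Pi_B=J$ as functions of $r^2$ and $M$. In Appendix B we prove that

$$
\frac{\partial\Pi_\gamma}{\partial(r^2)}=-\frac e\Delta\sqrt{\frac rM}\;U_\gamma,\qquad
\frac{\partial\Pi_\gamma}{\partial M}=-c_1T_\gamma+c_2U_\gamma . \tag{8}
$$

Here $c_1$ and $c_2$ do not depend on $\gamma$, and

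$$
c_1=\sqrt{\frac rM}\,\frac{r}{p_0^3\nu^2}\Big[\frac{3erp_0}M+\nu\Big(1-\frac{4\lambda r^3}M\Big)\Big].
$$

For $\Lambda\le0$ the function $\Delta(r)$ is convex, so $\Delta'>0$ in the exterior. Then $e>0$ and $c_1>0$.

The analytic function $\sqrt\nu\,T_A$ is not constant, since it vanishes at $\mu=1/4$. By (8), $\Psi$ is not constant in $r$. Closed orbits are therefore dense in every photon shell.

## 4 Transcendence of frame dragging

Suppose that $\eta=\sum c_j\,dF_j/F_j$ is logarithmic. Separating the real and imaginary parts of the $c_j$ gives $\eta=\eta_1+\eta_2$, where

- $\eta_1$ has real residues and purely imaginary periods;
- $\eta_2$ has purely imaginary residues and real periods.

We show that this can happen only at very few radii.

### 4.1 Vanishing or negative cosmological constant

All the residues (5) are now imaginary. So $\eta_1$ is holomorphic with imaginary periods, and hence zero. The period $\pm i\Xi aJ$ must then be real, which means $J=0$.

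By (7) and (8), $\partial J/\partial r<0$ throughout the shell. At the ends, $1/p_0-\langle p/D\rangle_B$ tends to $1/p_0-\xi/a^2$. This limit is positive at $r_1$, where $\xi=-a$. It is negative at $r_2$, where $\xi=a$ and $p_0=a+er^2>a$. Thus $J$ has exactly one zero, which we call $r_*$.

### 4.2 Positive cosmological constant

The second pair of residues is now real. Matching residues gives

$$
\eta_1=\Xi a\Big[k_1-\frac{p_2}{1-\lambda X}\Big]d\sigma,\qquad
\eta_2=\Xi a\Big[k_2-\frac{p_1}{X+a^2}\Big]d\sigma,\qquad k_1+k_2=\frac1{p_0}.
$$

The $B$-period of $\eta_1$ is imaginary, so $k_1$ and $k_2$ are real. The $A$-period of $\eta_1$ and the $B$-period of $\eta_2$ are then both real and imaginary, so they vanish. Therefore

$$
H:=\frac1{p_0}-\Big\langle\frac{p_1}{X+a^2}\Big\rangle_B-\Big\langle\frac{p_2}{1-\lambda X}\Big\rangle_A=0 . \tag{9}
$$

The function $H$ is real analytic on the shell. To examine it at the ends, write

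$$
H=\Big[\frac1{p_0}-\frac\xi{a^2}\Big]+p_1\Big\langle\frac{X}{a^2(X+a^2)}\Big\rangle_B-p_2\Big\langle\frac{\lambda X}{1-\lambda X}\Big\rangle_A .
$$

The last two terms tend to zero at both ends. The first tends to a positive number at $r_1$, and to $-er^2/(ap_0)$ at $r_2$.

Suppose the latter limit is zero, and put $\epsilon=r_2-r$. Then $1-\mu$ is comparable to $\epsilon$, and the first and third terms are $O(\epsilon)$. Since $p_1\to a/\Xi$, the second term exceeds a positive multiple of $1/\log(1/\epsilon)$.

In every case $H\ne0$ near both ends, so $H$ has finitely many zeros.

### 4.3 The exceptional radii

Call a radius *exceptional* if $J=0$ (for $\Lambda\le0$) or $H=0$ (for $\Lambda>0$). At any other radius $\eta$ is not logarithmic. If $M,a,\Lambda,r$ are algebraic, then $C$ and $\eta$ are defined over $\overline{\mathbb Q}$. Liouville's theorem, and Lemma 1(ii) applied to $A$, now give our first result.

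**Theorem 1.** *A black hole has exactly one exceptional radius $r_*$ if $\Lambda\le0$, and finitely many if $\Lambda>0$. On a spherical photon orbit of any other radius $r$, the azimuth is not an elementary function of $\cos\theta$. If in addition $M,a,\Lambda,r$ are algebraic, then $1,\pi,\Delta\phi$ are linearly independent over $\overline{\mathbb Q}$.*

In particular, take a black hole with algebraic parameters and $\Lambda\le0$. Its closed spherical photon orbits are dense in the shell, and all but at most one of them have transcendental radius.

## 5 Algebraic spherical photon orbits

The function $e^{i\phi}=\exp(i\int\eta)$ behaves like a power of a local coordinate at each pole of $\eta$. It is therefore algebraic exactly when its monodromy group is finite, and in that case $\eta$ is logarithmic. By (5), the group is generated by the multipliers

$$
-1\ \ (\text{if }p_1\ne0),\qquad e^{\pi a\sqrt\lambda}\ \ (\text{if }\lambda p_2\ne0),\qquad e^{i\Delta\phi/2},\qquad \exp\Big(i\oint_B\eta\Big). \tag{10}
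$$

Let $\Lambda>0$. If $p_2\ne0$, the second multiplier has infinite order. If $p_2=0$, then $p=\xi(1-\lambda X)$ and $0<p_0<p_1=\xi<a$. Hence $H>1/\xi-\xi/a^2>0$, and $\eta$ is not logarithmic. In neither case is the orbit algebraic.

Let $\Lambda\le0$. The last multiplier is $e^{\mp\Xi aJ}$. All the multipliers are roots of unity exactly when $r=r_*$, the orbit is closed, and $a\sqrt{-\lambda}$ is rational.

To count these orbits, fix $a$ and $\Lambda\le0$, and let $\Psi_*(M)$ be the nodal shift at $r_*$. Since $\partial J/\partial r\ne0$, the radius $r_*$ is analytic in $M$. Differentiating along $J=0$ with (8), the terms in $c_2$ cancel, and (7) gives

$$
\frac{d\Psi_*}{dM}=-2\Xi a\,c_1\,\frac{T_AU_B-T_BU_A}{U_B}<0 . \tag{11}
$$

So each value of $\Psi_*$ occurs for only one mass.

Finally, let $a$ and $\Lambda$ be algebraic, and fix $N\ge1$. Consider the pairs $(M,r)$ for which $e^{iN\phi}$ is a rational function $F$ on $C$. The degree of $F$ is bounded by (5), and $dF=iNF\eta$ is a polynomial condition on its coefficients. By the Tarski–Seidenberg theorem, these pairs form a semialgebraic set defined over the real algebraic numbers. The set is countable by (11). It is therefore finite, and its points are algebraic. We have proved:

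**Theorem 2.** *(i) If $\Lambda>0$, no spherical photon orbit is algebraic.*

*(ii) If $\Lambda\le0$, an orbit is algebraic if and only if it is closed, $r=r_*$, and $a\sqrt{-\Lambda/3}\in\mathbb Q$.*

*(iii) For fixed $a$ and $\Lambda\le0$, the function $\Psi_*(M)$ is analytic and strictly decreasing. If $a\sqrt{-\Lambda/3}\in\mathbb Q$, the algebraic orbits correspond bijectively to the rational values of $\Psi_*/2\pi$. If also $a$ and $\Lambda$ are algebraic, so are the masses and radii of these orbits.*

## 6 Exact algebraic solutions with a vanishing cosmological constant

For $\Lambda=0$, the shift $\Psi_*$ depends only on $a/M$, and it increases with $a/M$ by (11).

As $a/M\to0$, the shell shrinks to $r=3M$ and the loop defining $\Psi$ can be taken to be $|X|=M^2$. On this circle $\eta/a$ stays bounded, so $\Psi_*\to0$. Thus $\Psi_*/2\pi$ maps $0<a/M<1$ bijectively onto an interval $(0,\psi_0)$. We now locate $\psi_0$ by constructing orbits.

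### 6.1 Reduction to torsion points

Put $\Phi=L/E$ and $\mathcal Q=Q/E^2$. For a non-polar orbit define

$$
z=\cos^2\theta,\qquad b=\frac{r+M}{r-M},\qquad f=-\frac\Phi a,\qquad 2f\kappa=1+\frac{\mathcal Q}{a^2}.
$$

The two conditions for constant radius are

$$
a^2(f-b)=r^2(2-b),\qquad a^2f(f+2\kappa+2)=(b+1)(r^2+a^2+a^2f). \tag{12}
$$

Eliminating $r^2/a^2$ gives

$$
\Gamma:=(2-b)f(f+2\kappa+2)-(b+1)\big[2-2b+(3-b)f\big]=0 . \tag{13}
$$

Conversely, any solution of (13) with $1<b<2<f$ and $2f\kappa>1$ defines a spherical orbit, with

$$
\frac rM=\frac{b+1}{b-1},\qquad a^2=r^2\,\frac{2-b}{f-b}. \tag{14}
$$

In these variables the curve $C$ and the function $\zeta=\sin\theta\,e^{i\phi}$ satisfy

$$
V^2=z\big[z^2+(f^2+2f\kappa-2)z+1-2f\kappa\big],\qquad
\frac{d\zeta}\zeta=\Big[b+\frac{V+f}{z-1}\Big]\frac{dz}{2V}, \tag{15}
$$

where $V$ is imaginary along the real motion.

The bracket in (4) is a positive multiple of $b-f/(1-z)$. So $J=0$ reads $b=f\langle1/(1-z)\rangle_B$, with $z\le0$ in the average. Hence $f>b>1$ and $\kappa>0$ at $r_*$, and (12) gives $b<2$. The exceptional orbit is therefore retrograde, with $r_*>3M$.

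The differential $d\zeta/\zeta$ has residue $1$ at $P=(1,f)$ and residue $-1$ at the point $O$ at infinity. The multipliers of $\zeta$ along $A$ and $B$ are $e^{i\Delta\phi/2}$ and $e^{\mp aJ}$. So $\zeta^N$ is rational on $C$ exactly when $r=r_*$ and $N\Delta\phi\in4\pi\mathbb Z$. Its divisor is then $N(P)-N(O)$.

Suppose that a function $F$ with this divisor is a product of powers of vertical lines and of lines $V-\ell_jz-\text{const}$, the latter with exponents $n_j$. Use the coordinate $s=z/V$ at $O$. Up to constant factors,

$$
F=s^{-N}\Big(1-s\sum n_j\ell_j+O(s^2)\Big),\qquad \zeta^N=s^{-N}\big(1-Nbs+O(s^2)\big).
$$

The difference $dF/F-N\,d\zeta/\zeta$ is holomorphic, so it is zero if it vanishes at $O$. Therefore

$$
\zeta^N=\text{const}\cdot F\quad\Longleftrightarrow\quad Nb=\sum n_j\ell_j . \tag{16}
$$

The tangent at $P$ is $\mathcal L_1=V-f-(f+\kappa)(z-1)$. Its third intersection with $C$ gives

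$$
2P=\big(\kappa^2,\,-\kappa(f\kappa+\kappa^2-1)\big).
$$

### 6.2 Three oscillations

If $\Psi_*=2\pi/3$, then $\Delta\phi=-4\pi/3$ and $\zeta^3$ is rational. So $P$ has order three, which forces $\kappa=1$ and $F=\mathcal L_1$. By (16), $3b=f+1$. Equation (13) becomes

$$
(f+4)(2f^2-9f+4)=0 .
$$

Since $b>1$, the only possibility is $f=4$, $b=5/3$. By (14),

$$
a=\frac{4M}{\sqrt7},\qquad r=4M,\qquad \sin^3\theta\,\cos3\phi=5\sin^2\theta-4 .
$$

The last equation is the part of $\zeta^3=\mathcal L_1$ that is even in $V$, with $\phi=0$ at a node.

This is an exact photon orbit of the Kerr metric, but it has $a>M$. No black hole has $\Psi_*=2\pi/3$, and consequently $\psi_0\le1/3$.

### 6.3 Four and five oscillations

**The family $N=5$.** Take $f=(\kappa^2-1)(\kappa-1)/2\kappa$. The line $\mathcal L_2=V-f-(f-\kappa^2)(z-1)$ passes through $P$ and $2P$. The $z$-coordinates of its three intersections with $C$ sum to $2\kappa^2+1$, so it is tangent at $2P$. Hence

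$$
F=\frac{\mathcal L_1^2\,\mathcal L_2}{(z-\kappa^2)^2}
$$

has divisor $5(P)-5(O)$. Condition (16) becomes

$$
b=\frac{3f+2\kappa-\kappa^2}{5}=\frac{\kappa^3+\kappa^2-3\kappa+3}{10\kappa}.
$$

At $\kappa=4$ we have $f=45/8$ and $b=71/40$. The first product in (13) then exceeds $19$, and the second is less than $15$. Both $f$ and $b$ increase without bound as $\kappa$ increases from $4$.

**The family $N=8$.** For $0<q<1$ put $h=\sqrt{1+q^2}$ and

$$
\kappa^2=\frac{h(h+1)}{q(1+q)},\qquad f=\frac{\kappa(h-q)}{qh},\qquad z_+=\frac{\kappa^2q^2}{h^2},\qquad z_-=-\frac{\kappa^2(1-q^2)}{q^2},
$$

with $\kappa>0$. Substitution gives

$$
1-z_+=\frac{h-q}{h(1+q)},\qquad 1-z_-=\frac{(h+1)(h-q)}{q^3},\qquad z_+z_-=1-2f\kappa .
$$

The product of the first two is $f^2$. So the cubic in (15) is $z(z-z_+)(z-z_-)$.

Let $\mathcal L_3=V+(\kappa h/q)(z-z_+)$, the line through $(z_+,0)$ and $2P$. It is tangent at $2P$, because $(\kappa^2-z_+)^2=z_+(z_+-z_-)$. Hence

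$$
F=\frac{\mathcal L_1^4\,\mathcal L_3^2}{(z-\kappa^2)^4(z-z_+)}
$$

has divisor $8(P)-8(O)$. Condition (16) becomes

$$
b=\frac{f+\kappa}2-\frac{\kappa h}{4q}=\frac{\kappa(1+q)(2h-1-q)}{4qh}.
$$

At $q=52/165$ we have $h=173/165$ and $\kappa^2=2249/434$. This gives $2.2764<\kappa<2.2765$, $5.0520<f<5.0523$ and $1.7708<b<1.7710$. The first product in (13) then exceeds $13.4$, and the second is less than $13$. Moreover,

$$
f^2=\frac{(h-q)^2(h+1)}{hq^3(1+q)},\qquad b^2=\frac{(h+1)(1+q)(2h-1-q)^2}{16hq^3},
$$

and both increase without bound as $q$ decreases from $52/165$ to $0$.

**Existence.** Each family starts at a point with $\Gamma>0$, $f>5$ and $1.77<b<2$. When $b$ reaches $2$ we have $\Gamma=-3(f-2)<0$. So $\Gamma$ has a zero in between, where also $2f\kappa>1$. By (14), at that zero

$$
\frac{a^2}{M^2}<\Big(\frac{2.77}{0.77}\Big)^2\,\frac{0.23}{3}<1 .
$$

Both solutions are therefore black holes with an algebraic orbit. We know that $N(\Psi_*-2\pi)\in4\pi\mathbb Z$ and $0<\Psi_*<2\pi/3$. This forces $\Psi_*=2\pi/5$ for $N=5$, and $\Psi_*=\pi/2$ for $N=8$. In particular $\psi_0>1/4$. By Theorem 2, each zero is unique.

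For $N=5$, the part of $-F$ that is even in $V$ is a quadratic in $z$ with leading coefficient $5b$. Its values at $z=0$ and $z=1$ are $1$ and $f(1-1/\kappa)^2$. With $\phi=0$ at a node, the orbit is therefore

$$
\sin^5\theta\,\cos5\phi=\sin^2\theta+\cos^2\theta\,\Big[f\Big(1-\frac1\kappa\Big)^2-5b\sin^2\theta\Big].
$$

| oscillations | $\Delta\phi$ | root of (13) | $a/M$ | $r/M$ | $\Phi/M$ |
|---|---|---|---|---|---|
| 4 | $-3\pi/2$ | $q\approx0.3138$ | 0.910 | 3.555 | −4.64 |
| 5 | $-8\pi/5$ | $\kappa\approx4.080$ | 0.654 | 3.363 | −3.86 |

*Table 1. The two simplest algebraic photon orbits around Kerr black holes. These rounded values are not used in the proofs.*

### 6.4 The complete classification

Suppose that $a/M$ and $r/M$ are algebraic and that $\Delta\phi\in\overline{\mathbb Q}+\overline{\mathbb Q}\pi$. Theorem 1 gives $r=r_*$. Lemma 1(i) and (5) give $\Delta\phi\in\pi\mathbb Q$. So the orbit is algebraic by Theorem 2. Together with the preceding subsections, this proves:

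**Theorem 3.** *There is a constant $\psi_0$, with $\frac14<\psi_0\le\frac13$, for which the following hold in Kerr black hole spacetimes.*

*(i) For each reduced fraction $j/n\in(0,\psi_0)$, exactly one spin $a/M\in(0,1)$ carries an algebraic spherical photon orbit with $\Delta\phi=-2\pi(1-j/n)$. This spin increases with $j/n$. There are no other algebraic spherical photon orbits.*

*(ii) These orbits have $r>3M$, and their values of $a/M$ and $r/M$ are algebraic. One that closes after exactly $n$ oscillations exists if and only if $n\ge4$.*

*(iii) For every other spherical photon orbit with algebraic $a/M$ and $r/M$, the numbers $1,\pi,\Delta\phi$ are linearly independent over $\overline{\mathbb Q}$.*

Polar orbits are never exceptional in Kerr. For them $\eta$ is of the first kind, and the transcendence of $\Delta\phi/\pi$ already follows from Schneider's classical theorem (see [9]). For instance, the spin $a/M\approx0.9943$ of Page's photon boomerang [6], at which $\Delta\phi=\pi$, is transcendental.

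## 7 Bending of light and periastron precession

For an equatorial geodesic of rest mass $m\in\{0,1\}$ we have [1]

$$
d\phi=\Xi^2\Big[\frac{a\mathcal P}{\Delta}+L-aE\Big]\frac{dr}{\sqrt R},
$$

$$
\mathcal P=(r^2+a^2)E-aL,\qquad R=\Xi^2\mathcal P^2-\Delta\big[m^2r^2+\Xi^2(L-aE)^2\big].
$$

Assume that $R$ has degree at least three and only simple zeros. The curve defined by $\sqrt R$ then has genus one or two. The only possible poles of $d\phi$ lie over the zeros $r_j$ of $\Delta$, and they have residues $\pm\Xi a/\Delta'(r_j)$.

For $\Lambda\ge0$ all the $r_j$ are real and simple. Indeed, $\Delta(0)>0$ forces a zero in $(0,r_+)$, and for $\Lambda>0$ there is also a negative zero. So all the residues are real.

Now let the parameters be algebraic, and suppose that a swept angle equals $\alpha+2\pi i\beta$ with $\alpha,\beta\in\overline{\mathbb Q}$. By Lemma 1(i), $\alpha=0$ and $\beta$ is real. Since the angle is real, it must vanish.

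**Theorem 4.** *Let $\Lambda\ge0$, let $M,a,\Lambda,E,L$ be algebraic, and let $R$ be as above. Let $\varphi\ne0$ be the azimuth swept by an equatorial geodesic in the exterior between two points. Suppose that each of these points is a turning point, lies at an algebraic radius, or (for $\Lambda=0$) lies at infinity. Then $1,\pi,\varphi$ are linearly independent over $\overline{\mathbb Q}$.*

For a scattered ray in Kerr,

$$
R=E^2r\big[r^3+(a^2-\Phi^2)r+2M(\Phi-a)^2\big].
$$

The cubic has one negative and two distinct positive zeros, so the hypothesis on $R$ holds. Thus the deflection angles $\delta$ tabulated in [1], and the ratios $\delta/\pi$, are transcendental. A ray that is turned through a rational multiple of $\pi$, such as one sent straight back, has transcendental $\Phi/M$ whenever $a/M$ is algebraic.

Likewise, take $M=1$ and $a$ algebraic. A periodic orbit of Levin and Perez-Giz [15], with simple zeros of $R$, cannot have both $E$ and $L$ algebraic.

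## 8 Conclusions

The exact frame dragging formulas for spherical photon orbits reduce to elementary ones only at exceptional radii. For $\Lambda\le0$ there is a single such radius, where the imaginary period of the azimuth changes sign. The nodal shift at that radius is monotone in the mass, and this classifies the algebraic orbits. In Kerr they are the only closed spherical photon orbits with algebraic spin and radius.

Several questions remain. For $\Lambda>0$ we have shown only that the number of exceptional radii is finite. The constant $\psi_0$ is the limit of $\Psi_*/2\pi$ as $a\to M$, and we have bounded it but not evaluated it in closed form. Theorem 4 does not cover $\Lambda<0$, where two zeros of $\Delta$ are complex. Inclined orbits of varying radius, which couple the radial and angular curves, are not treated.

## Appendix A. Proof of Lemma 1

We use the analytic subgroup theorem in the following form ([8]; [9, chapter 6]).

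*Let $\mathcal G$ be a connected commutative algebraic group over $\overline{\mathbb Q}$. Let $u\in\operatorname{Lie}\mathcal G(\mathbb C)$ satisfy $\exp u\in\mathcal G(\overline{\mathbb Q})$. Let $\varpi$ be an invariant one-form over $\overline{\mathbb Q}$ with $\varpi(u)=0$. Then $\varpi$ vanishes on a connected algebraic subgroup $\mathcal H$, defined over $\overline{\mathbb Q}$, whose complex Lie algebra contains $u$.*

Choose a non-empty finite set $S\subset C(\overline{\mathbb Q})$ that contains the poles of $\eta$ and avoids $\gamma$. Let $\mathcal J$ be the generalized Jacobian of $(C,S)$ [16]. It is an extension of $\operatorname{Jac}C$ by a torus $\mathbb T$, whose first homology is generated by small loops around the points of $S$.

The form $\eta$ is the pull-back of an invariant form $\tilde\eta$ under the Abel map $C\setminus S\to\mathcal J$. The path $\gamma$ defines a vector $u_\gamma\in\operatorname{Lie}\mathcal J(\mathbb C)$ with algebraic exponential and $\tilde\eta(u_\gamma)=\int_\gamma\eta$. Apply the theorem to

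$$
\mathcal G=\mathcal J\times\mathbb G_m\times\mathbb G_a,\qquad u=(u_\gamma,2\pi i,1),\qquad \varpi=\tilde\eta-\beta\,\frac{dt}t-\alpha\,ds ,
$$

where $t$ and $s$ are the coordinates on $\mathbb G_m$ and $\mathbb G_a$. Since $u$ is tangent to $\mathcal H$, neither $t$ nor $s$ is constant on $\mathcal H$.

(i) A semi-abelian variety has no non-zero homomorphism to $\mathbb G_a$. So $\mathcal H$ has a non-trivial unipotent subgroup, which must be the factor $\mathbb G_a$. Restricting $\varpi$ to it gives $\alpha=0$.

An abelian variety has no non-trivial character. So $t$ is non-constant on the maximal torus of $\mathcal H$, which lies in $\mathbb T\times\mathbb G_m$. Take a loop in this torus along which $t$ has winding number $d\ne0$. Integrating $\varpi$ over it shows that $d\beta$ is an integer combination of the residues of $\eta$.

(ii) The image of $u$ in $\operatorname{Lie}(\operatorname{Jac}C)$ is a non-zero period. So $\mathcal H$ maps onto the elliptic curve $\operatorname{Jac}C$. As $\mathcal H$ also contains $\mathbb G_a$, the quotient $\mathcal G/\mathcal H$ is a torus.

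The form $\varpi$ descends to this torus. Hence $\varpi=\sum c_j\,d\chi_j/\chi_j$ for some characters $\chi_j$ of $\mathcal G$. Pulling back along $C\setminus S\to\mathcal J\times\{1\}\times\{0\}$ shows that $\eta$ is logarithmic. ∎

## Appendix B. Proof of Eq. (8)

Write $\Pi=\oint(1/p_0-p/D)\,d\sigma$ on a fixed contour. On $B$ all periods are divided by the same factor $\pm i$.

The polynomial $D$ is held fixed, so $\delta Y=-2p\,\delta p$. This gives

$$
\delta(d\sigma)=\frac{p\,\delta p}Y\,d\sigma,\qquad \delta\Big(\frac pD\,d\sigma\Big)=\frac{\delta p}Y\,d\sigma .
$$

Using $p-p_0=e(X-r^2)$, we find

$$
\delta\Pi=\frac e{p_0}\oint\frac{(X-r^2)\,\delta p}Y\,d\sigma-\frac{\delta p_0}{p_0^2}\oint d\sigma . \tag{17}
$$

Let $y=1+x-\mu(1-x)^2$ and $d\hat\sigma=dx/(2\sqrt{-xy})$, so that $d\sigma=\sqrt{r/M}\,d\hat\sigma$. Put

$$
T=\oint d\hat\sigma,\qquad I_j=\oint\frac{(1-x)^j}y\,d\hat\sigma .
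$$

We have three relations:

$$
I_2=2T',\qquad T=2I_0-I_1-\mu I_2,\qquad I_0=2\mu I_1-\mu I_2 .
$$

The first comes from differentiation in $\mu$, and the second from $y=2-(1-x)-\mu(1-x)^2$. The third follows from

$$
d\sqrt{-x/y}=-\big[1-2\mu(1-x)+\mu(1-x)^2\big]\,\frac{d\hat\sigma}y .
$$

Solving them in terms of $T$ and $U=T+\nu T'/2$ gives

$$
I_2=\frac{4(U-T)}\nu,\qquad I_1=\frac{12\mu U-(2\nu+3)T}{\nu^2}. \tag{18}
$$

First vary $r^2$ at fixed $M$. Then $\delta p=g''(r^2)(X-r^2)$ and $\delta p_0=e$. By (3) and (17),

$$
\frac{\partial\Pi}{\partial(r^2)}=-\frac e{p_0^2}\sqrt{\frac rM}\Big(\frac\nu4I_2+T\Big)=-\frac e\Delta\sqrt{\frac rM}\,U .
$$

Next vary $M$ at fixed $r$. Then $\delta p=\delta p_0+(X-r^2)\,\delta e$, with

$$
\delta p_0=-\frac r{p_0},\qquad \delta e=-\frac1{2rp_0}+\frac{re}{p_0^2}.
$$

Equation (17) gives

$$
\sqrt{\frac Mr}\,\frac{\partial\Pi}{\partial M}=\frac{er^2}{Mp_0^2}I_1+\Big(\frac{e^2r^4}{Mp_0^3}-\frac{er^2}{2Mp_0^2}\Big)I_2+\frac r{p_0^3}T .
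$$

After substituting (18), the coefficient of $T$ is

$$
-\frac{3er^2}{Mp_0^2\nu^2}+\frac r{p_0^3}\Big(1-\frac{4e^2r^3}{M\nu}\Big).
$$

Since $4e^2r^3/M=\nu+1-4\lambda r^3/M$, this equals $-c_1\sqrt{M/r}$. The remaining terms are a multiple of $U$, with a coefficient that does not depend on the contour. ∎

## References

1. G. V. Kraniotis, *Frame dragging and bending of light in Kerr and Kerr-(anti) de Sitter spacetimes*, Class. Quantum Grav. 22 (2005) 4391; gr-qc/0507056.
2. E. Teo, *Spherical photon orbits around a Kerr black hole*, Gen. Rel. Grav. 35 (2003) 1909; see also arXiv:2007.04022.
3. E. Hackmann, C. Lämmerzahl, V. Kagramanova and J. Kunz, *Analytical solution of the geodesic equation in Kerr-(anti) de Sitter space-times*, arXiv:1009.6117.
4. S. E. Gralla and A. Lupsasca, *The null geodesics of the Kerr exterior*, arXiv:1910.12881.
5. D. Charbulák and Z. Stuchlík, *Spherical photon orbits in the field of Kerr naked singularities*, arXiv:1811.02648.
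6. D. N. Page, *Photon boomerang in a nearly extreme Kerr metric*, arXiv:2106.13262.
7. A. Tavlayan and B. Tekin, *Exact formulas for spherical photon orbits around Kerr black holes*, arXiv:2009.07012.
8. G. Wüstholz, *Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen*, Ann. of Math. 129 (1989) 501.
9. A. Huber and G. Wüstholz, *Transcendence and Linear Relations of 1-Periods*, Cambridge University Press (2022); arXiv:1805.10104.
10. G. Wüstholz, *Elliptic and abelian period spaces*, Acta Arith. 198 (2021) 329.
11. D. Masser, *Elliptic integrals and transcendence*, Acta Arith., online first.
12. N. H. Abel, J. reine angew. Math. 1 (1826) 185; A. G. Greenhill, *Pseudo-elliptic integrals and their dynamical applications*, Proc. London Math. Soc. 25 (1894) 195.
13. M. Rosenlicht, *Liouville's theorem on functions with elementary integrals*, Pacific J. Math. 24 (1968) 153.
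14. O. Petersen and A. Vasy, *Wave equations in the Kerr–de Sitter spacetime: the full subextremal range*, arXiv:2112.01355.
15. J. Levin and G. Perez-Giz, *A periodic table for black hole orbits*, Phys. Rev. D 77 (2008) 103005.
16. J.-P. Serre, *Algebraic Groups and Class Fields*, Springer (1988), chapter V.
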